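\documentclass[11pt]{amsart}
\usepackage{geometry,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\CE}{\mathcal E}
\newcommand{\CZ}{\mathcal Z}
\newcommand{\CB}{\mathcal B}
\newcommand{\CG}{\mathcal G}
\newcommand{\one}{\mathbf 1}

\title{Zonal positivity for quasi-line graphs without even holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Matherne and Morales recently disproved the conjecture of Gasharov and Stanley that the chromatic symmetric function of a claw-free graph is Schur positive. This leaves the problem of finding what positivity survives, and for which graphs. We prove here that the chromatic symmetric function of every quasi-line graph without even holes is a nonnegative combination of zonal polynomials. The class contains all claw-free chordal graphs and the line graphs of all graphs without even cycles. It also contains one of the counterexamples, so Schur functions cannot replace zonal polynomials in this statement. The proof is a recursion on graphs with a marked clique. It alternates between two descriptions of a single cone, one by nonsymmetric Jack polynomials and one by invariant tensors of the orthogonal group.
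\end{abstract}

\maketitle

\section{Introduction}

The \emph{chromatic symmetric function} of a finite simple graph $G$, introduced by Stanley in \cite{St95}, is
\begin{equation}
X_G=\sum_{\kappa}x^\kappa,\qquad x^\kappa=\prod_{v}x_{\kappa(v)},
\end{equation}
where $\kappa$ runs over the proper colorings of $G$. We will expand it in the Jack polynomials $P^{(\alpha)}_\lambda=m_\lambda+\cdots$ of \cite[VI.10]{Mac}. These are the Schur functions when $\alpha=1$ and the monic \emph{zonal polynomials} when $\alpha=2$. We write $P_\lambda=P_\lambda^{(2)}$, and call a symmetric function \emph{zonal positive} if its coefficients in this basis are nonnegative. For the cycle of length five we have
$$
X_{C_5}=10m_{221}+30m_{2111}+120m_{11111}=10P_{221}+15P_{2111}+40P_{11111}.
$$
On the other hand the \emph{claw} $K_{1,3}$ gives $m_{31}+6m_{211}+24m_{1111}$. Since $P_{31}$ contains the term $\frac23m_{22}$, the coefficient of $P_{22}$ is then $-\frac23$. Every Schur function is zonal positive \cite[Theorem 2.4]{AH}, so zonal positivity lies between Schur positivity and monomial positivity.

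Gasharov \cite{Ga} showed that $X_G$ is Schur positive for the incomparability graphs of $(3+1)$-free posets, which include the unit interval graphs. Hikita \cite{Hi} strengthened this to $e$-positivity. Griffin, Mellit, Romero, Weigl and Wen \cite{GMRWW} obtained explicit Macdonald expansions for unit interval graphs, and Shelburne and van Willigenburg \cite{SvW} proved Schur positivity for generalized nets. In \cite{St98} Stanley recorded the conjecture, which he credits to Gasharov, that $X_G$ is Schur positive whenever $G$ has no induced claw. This would have given a coefficientwise reason for the real-rootedness of the independence polynomial of a claw-free graph, which was later proved by Chudnovsky and Seymour \cite{CS}.

Matherne and Morales \cite{MM} have now found line graphs for which the conjecture fails. One may try to repair it by restricting the graphs, the claw-free chordal graphs being a natural candidate, or by changing the basis. We show that a change of basis succeeds on a class much larger than the chordal one.

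A \emph{hole} is an induced cycle of length at least $4$, and a graph is \emph{chordal} if it has none. The \emph{$5$-wheel} is a hole of length $5$ together with a vertex adjacent to all of it. Let $\CG$ be the class of graphs with no induced claw, no induced $5$-wheel and no hole of even length. These are exactly the graphs without even holes that are \emph{quasi-line}, meaning that the neighborhood of each vertex is a union of two cliques. Our main result is the following.

\begin{theorem}\label{th:main}
For every $G\in\CG$ the function $X_G$ is zonal positive. In particular this holds for all claw-free chordal graphs, and for the line graph of every loopless multigraph with no even cycle of length at least $4$.
\end{theorem}

The corresponding statement for Schur functions is false, as we check in Remark \ref{rem:MM} on a graph from \cite{MM}. We do not decide whether all claw-free chordal graphs are Schur positive. For these graphs Theorem \ref{th:main} is the best we can prove.

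The theorem does supply, on $\CG$, the coefficientwise statement that motivated the conjecture. Attach a variable $w_v$ to each vertex, and define the alphabet $\rho$ by
\begin{equation}
\sum_{I\text{ independent}}z^{|I|}\prod_{v\in I}w_v=\prod_i(1+\rho_iz).
\end{equation}

\begin{cor}\label{cor:main}
For $G\in\CG$ and every partition $\lambda$, the polynomial $P^{(1/2)}_\lambda(\rho)$ in the variables $w_v$ has nonnegative coefficients.
\end{cor}

By the classification of Kerov, Okounkov and Olshanski \cite{KOO}, the nonnegativity of all these polynomials at given weights forces the $\rho_i$ to be real and nonnegative.

To prove the theorem we mark a clique in $G$ and keep track of its colors. Adding a vertex to the clique turns out to be the cyclic rotation operator of Knop and Sahi, and unmarking a vertex is a symmetrization. Both preserve the cone spanned by the nonsymmetric Jack polynomials. This is enough for unit interval graphs, where it is a Jack counterpart of the mechanism in \cite{GMRWW}. To branch, or to close an odd cycle, we use a second description of the cone, by squared norms of tensors, which is available when $\alpha=2$. Section 2 collects the known facts that we need. Section 3 identifies the two cones and derives the gluing rules. Section 4 contains all of the graph theory, and shows that these operations suffice for $\CG$.

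\section{Auxiliary facts from the theory of Jack polynomials}

We work in $N$ variables $x_1,\dots,x_N$. For $\eta\in\mathbb N^N$ let $\eta^+$ be its decreasing rearrangement. Partitions of the same size are compared in dominance order. For $S\subseteq[N]=\{1,\dots,N\}$ we write $\one_S$ for its indicator vector and $x^S=\prod_{i\in S}x_i$. The scalar product will always be
\begin{equation}\label{eq:sp}
\langle f,g\rangle=\int_{|x_1|=\dots=|x_N|=1}f\,\overline g\,\prod_{i<j}|x_i-x_j|\,dx .
\end{equation}
The $P_\lambda$ with at most $N$ parts are pairwise orthogonal for it, and $P_\lambda-m_\lambda$ is a combination of the $m_\mu$ with $\mu<\lambda$ \cite[VI.10]{Mac}. Let $s_i$ exchange $x_i$ and $x_{i+1}$, and set
\begin{equation}
\Phi f=x_N\,f(x_N,x_1,\dots,x_{N-1}),\qquad \Phi\eta=(\eta_2,\dots,\eta_N,\eta_1+1).
\end{equation}
The following properties of the nonsymmetric Jack polynomials $E_\eta$, at $\alpha=2$, are due to Opdam \cite{Op} and to Knop and Sahi \cite{KS}.

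\begin{prop}\label{prop:E}
The $E_\eta$, $\eta\in\mathbb N^N$, form a homogeneous basis of $\mathbb R[x_1,\dots,x_N]$ such that
\begin{enumerate}
\item[a)] they are pairwise orthogonal for \eqref{eq:sp};
\item[b)] $E_\eta$ has nonnegative coefficients, contains $x^\eta$, and contains $x^\delta$ only if $\delta^+\le\eta^+$;
\item[c)] $\Phi E_\eta=E_{\Phi\eta}$;
\item[d)] $s_iE_\eta=E_\eta$ if $\eta_i=\eta_{i+1}$, while $E_\eta=(s_i+\frac1d)E_{s_i\eta}$ if $\eta_i>\eta_{i+1}$.
\end{enumerate}
In d) we have $d=\bar\eta_i-\bar\eta_{i+1}\ge3$, where $\bar\eta_i=2\eta_i-\#\{j<i:\eta_j\ge\eta_i\}-\#\{j>i:\eta_j>\eta_i\}$.
\end{prop}

Let $\CE$ be the cone of nonnegative linear combinations of the $E_\eta$. It is stable under $\Phi$ by c). It is also stable under partial symmetrization.

\begin{prop}\label{prop:av}
Let $\Gamma$ be a group generated by some of the $s_i$. The average of $E_\eta$ over $\Gamma$ is a nonnegative combination of the $E_{w\eta}$ with $w\in\Gamma$.
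\end{prop}

\begin{proof}
For $\eta_i>\eta_{i+1}$, part d) gives
$$
(1+s_i)E_{s_i\eta}=E_\eta+\big(1-\tfrac1d\big)E_{s_i\eta},\qquad
(1+s_i)E_\eta=\big(1+\tfrac1d\big)E_\eta+\big(1-\tfrac1{d^2}\big)E_{s_i\eta}.
$$
So each $\frac12(1+s_i)$ in question acts on the span of the $E_{w\eta}$ by a nonnegative matrix. The mean of these operators defines a lazy random walk on $\Gamma$, and its powers converge to the average over $\Gamma$.
\end{proof}

We also need two classical facts about the pair $(U(N),O(N))$. Let $V_\mu$ be the irreducible polynomial representation of $GL_N(\mathbb C)$ with highest weight $\mu$. First \cite[VII.3]{Mac},
\begin{equation}\label{eq:CH}
\dim V_\mu^{O(N)}=\begin{cases}1&\text{if all parts of $\mu$ are even,}\\0&\text{otherwise.}\end{cases}
\end{equation}
Second, let $\psi$ be a continuous function on $U(N)$ that is invariant under left and right multiplication by $O(N)$. Then, for a constant $c>0$,
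\begin{equation}\label{eq:COE}
\int_{U(N)}\psi(g)\,dg=c\int_{|z_1|=\dots=|z_N|=1}\psi(\mathrm{diag}(z))\prod_{i<j}|z_i^2-z_j^2|\,dz .
\end{equation}
This is Dyson's eigenvalue density for the circular orthogonal ensemble \cite{Dy}.

\section{Proof of the basic gluing rules}

Let $V=\mathbb C^N$ with standard basis $e_1,\dots,e_N$. The products $e_S=e_{i_1}\wedge\dots\wedge e_{i_r}$, for $S=\{i_1<\dots<i_r\}$, form an orthonormal basis of $\Lambda^rV$. In this basis $O(N)$ acts by real orthogonal matrices. By an \emph{$r$-state} we mean an $O(N)$-invariant tensor
$$
\xi=\sum_{|S|=r}\xi_S\otimes e_S\in W\otimes\Lambda^rV,
$$
where $W$ is a finite-dimensional polynomial representation of $GL_N(\mathbb C)$ with a $U(N)$-invariant Hermitian product $(\ ,\ )$. Invariance under the diagonal sign matrices shows that
\begin{equation}\label{eq:parity}
\text{every weight $\beta$ occurring in $\xi_S$ satisfies $\beta\equiv\one_S \pmod 2$.}
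\end{equation}
For $v\in W$ with weight components $v^\beta$ put $[v]=\sum_\beta\|v^\beta\|^2x^{\beta/2}$. We then set
\begin{equation}\label{eq:F}
F_\xi(S)=x^{\one_S/2}\,[\xi_S].
\end{equation}
By \eqref{eq:parity} this is a polynomial divisible by $x^S$. Invariance under permutation matrices gives $wF_\xi(S)=F_\xi(wS)$. Any function on $r$-subsets of $[N]$ with these two properties will be called \emph{admissible}.

Let $\CZ_r$ be the set of all functions $F_\xi$ with $\xi$ an $r$-state. It is a convex cone, since states can be rescaled and their direct sums can be taken. For example the $r$-state
\begin{equation}\label{eq:omega}
\omega_r=\sum_{|S|=r}e_S\otimes e_S
\end{equation}
shows that $S\mapsto x^S$ lies in $\CZ_r$.

Our first goal is to recognize $\CZ_r$ in terms of $\CE$. Identifications of this kind, between matrix spherical functions and Heckman--Opdam polynomials, are studied in \cite{OS} and \cite{vP}. We give a direct proof of the one we need.

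\begin{theorem}\label{th:cones}
Let $0\le r\le N$ and $L=\{N-r+1,\dots,N\}$. An admissible function $F$ belongs to $\CZ_r$ if and only if $F(L)\in\CE$. Moreover $\CZ_0$ is the cone spanned by the $P_\lambda$.
\end{theorem}

\begin{proof}
Let $\Gamma$ be the stabilizer of $L$ in the symmetric group. The map $F\mapsto F(L)$ identifies admissible functions with the $\Gamma$-invariant polynomials divisible by $x^L$. For $\gamma\in\mathbb N^N$ with $\gamma-\one_L\in\mathbb N^N$ put $\mu(\gamma)=(2\gamma-\one_L)^+$. This is a bijection from the $\Gamma$-orbits of such $\gamma$ onto the set $\Pi$ of partitions with at most $N$ parts, exactly $r$ of them odd. Let $\CB_{\le\mu}$ be the span of the orbit sums of the $x^\gamma$ with $\mu(\gamma)\le\mu$, and define $\CB_{<\mu}$ in the same way. We will produce two orthogonal families that are triangular for these spaces.

By the Pieri rule and \eqref{eq:CH}, the space $(V_\mu\otimes\Lambda^rV)^{O(N)}$ has dimension $1$ if $\mu\in\Pi$ and is zero otherwise. For $\mu\in\Pi$ choose a nonzero $\xi^\mu$ in it and write $F_\mu=F_{\xi^\mu}$. Splitting $W$ into orthogonal irreducible summands, we see that $\CZ_r$ is the cone spanned by the $F_\mu$. The polynomial $F_\mu(L)$ is nonzero and has nonnegative coefficients. It lies in $\CB_{\le\mu}$, because $\beta^+\le\mu$ for every weight $\beta$ of $V_\mu$.

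For $\mu\ne\nu$ consider the function on $U(N)$
$$
\psi(g)=\sum_{S,S'}(g\,\xi^\mu_S,\xi^\mu_{S'})\,\overline{(g\,\xi^\nu_S,\xi^\nu_{S'})}.
$$
Its integral vanishes by Schur orthogonality. It is invariant under $O(N)$ on both sides, since $O(N)$ transforms the families $(\xi^\mu_S)_S$ and $(\xi^\nu_S)_S$ by the same real orthogonal matrices. For $g=\mathrm{diag}(z)$ the terms with $S\ne S'$ vanish by \eqref{eq:parity}, and
$$
\psi(g)=\sum_SF_\mu(S)\overline{F_\nu(S)}\qquad\text{evaluated at }x_i=z_i^2.
$$
All the sets $S$ contribute equally to \eqref{eq:COE}. Hence $\langle F_\mu(L),F_\nu(L)\rangle=0$.

For the second family let $R_\gamma$ be the average of $E_\gamma$ over $\Gamma$, where $\gamma-\one_L\in\mathbb N^N$. It is nonzero and has nonnegative coefficients. By Propositions \ref{prop:av} and \ref{prop:E} a), the $R_\gamma$ coming from different orbits are orthogonal. Now $E_\gamma=\Phi^rE_\beta$, where $\beta$ is a rearrangement of $\gamma-\one_L$. So by Proposition \ref{prop:E} b), each monomial $x^\delta$ of $E_\gamma$ is divisible by $x^L$ and satisfies both
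$$
\delta^+\le\gamma^+\qquad\text{and}\qquad(\delta-\one_L)^+\le(\gamma-\one_L)^+ .
$$
Adding the two gives $\mu(\delta)\le\gamma^++(\gamma-\one_L)^+=\mu(\gamma)$. Thus $R_\gamma\in\CB_{\le\mu(\gamma)}$.

Take any pairwise orthogonal nonzero elements $b_\mu\in\CB_{\le\mu}$, $\mu\in\Pi$. By a dimension count the $b_\nu$ with $\nu<\mu$ span $\CB_{<\mu}$. So $b_\mu$ spans the line $\CB_{\le\mu}\cap\CB_{<\mu}^\perp$. It follows that $R_\gamma$ is a multiple of $F_{\mu(\gamma)}(L)$, and the factor is positive because both have nonnegative coefficients. For $r=0$ the same argument shows that $F_{2\lambda}(\emptyset)$ is a positive multiple of $P_\lambda$.

Since $R_\gamma\in\CE$, every $F\in\CZ_r$ has $F(L)\in\CE$. Conversely, let $F$ be admissible with $F(L)=\sum c_\gamma E_\gamma$ and all $c_\gamma\ge0$. If $c_\gamma>0$ then $x^\gamma$ occurs in $F(L)$, so it is divisible by $x^L$. Averaging over $\Gamma$ gives $F(L)=\sum c_\gamma R_\gamma$, and therefore $F\in\CZ_r$.
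\end{proof}

The description by states makes the following two operations easy to handle.

\begin{theorem}\label{th:glue}
{\rm a)} If $F_1\in\CZ_{r_1}$ and $F_2\in\CZ_{r_2}$, then
\begin{equation}\label{eq:hub}
S\longmapsto\sum_{S_1\sqcup S_2=S}F_1(S_1)F_2(S_2)
\end{equation}
belongs to $\CZ_{r_1+r_2}$.

{\rm b)} Let $\ell\ge3$ be odd, let $m_0,\dots,m_{\ell-1}\ge0$, and let $F_i\in\CZ_{r_i}$ for $1\le i<\ell$. Then
\begin{equation}\label{eq:ring}
S\longmapsto\sum\ \prod_{i=0}^{\ell-1}x^{S_i}\prod_{i=1}^{\ell-1}F_i(T_i)
\end{equation}
belongs to $\CZ_{m_0+m_1}$. Here $S_\ell=S_0$, and the sum is over all sets with $|S_i|=m_i$ and $|T_i|=r_i$ such that $S_0\sqcup S_1=S$ and $S_i,S_{i+1},T_i$ are pairwise disjoint for $1\le i<\ell$.
\end{theorem}

\begin{proof}
Write $F_i=F_{\xi^i}$. We have $[v\otimes v']=[v][v']$ and $[e_T]=x^{\one_T/2}$. For positive real $x$, the quantity $[v]$ is the squared norm of $v$ for the Hermitian form $(\mathrm{diag}(x)^{1/2}v,v')$. With respect to this form, the $\xi^i_T$ for different $T$ are orthogonal by \eqref{eq:parity}, and so are the $e_T$.

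For a) take
$$
\xi=\sum_{S_1,S_2}\xi^1_{S_1}\otimes\xi^2_{S_2}\otimes(e_{S_1}\wedge e_{S_2}).
$$
It is the image of $\xi^1\otimes\xi^2$ under an equivariant map, so it is a state. Its component $\xi_S$ is the orthogonal sum of the vectors $\pm\,\xi^1_{S_1}\otimes\xi^2_{S_2}$ with $S_1\sqcup S_2=S$. Hence $F_\xi$ is \eqref{eq:hub}.

For b) start from the tensor product of $\omega_{m_0},\dots,\omega_{m_{\ell-1}}$ and $\xi^1,\dots,\xi^{\ell-1}$. Permuting factors and taking exterior products gives the state
$$
\xi=\sum_{(S_i),(T_i)}\ \Big(\bigotimes_{i=1}^{\ell-1}\xi^i_{T_i}\otimes(e_{S_i}\wedge e_{S_{i+1}}\wedge e_{T_i})\Big)\otimes(e_{S_0}\wedge e_{S_1}).
$$
The component $\xi_S$ has one term
$$
\pm\bigotimes_{i=1}^{\ell-1}\xi^i_{T_i}\otimes e_{S_i\cup S_{i+1}\cup T_i}
$$
for each summand of \eqref{eq:ring}. Suppose two of these terms are not orthogonal. Then they have the same sets $T_i$, and the same vectors $\one_{S_i}+\one_{S_{i+1}}$ for all $0\le i<\ell$. Because $\ell$ is odd, these vectors determine all the $S_i$, so the two terms coincide. The sum is therefore orthogonal. In \eqref{eq:F} each $S_i$ contributes $x^{\one_{S_i}/2}$ twice, and each $T_i$ contributes $x^{\one_{T_i}/2}[\xi^i_{T_i}]=F_i(T_i)$. This gives \eqref{eq:ring}.
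\end{proof}

\begin{remark}
For line graphs, the tensors in b) are products of entries of a skew-symmetric matrix. Their orthogonality is a form of the observation, going back to Godsil and Gutman \cite{GG}, that such a matrix computes the matching polynomial when there are no even cycles to interfere.
\end{remark}

\section{The decomposition of the graphs}

From now on colors are taken in $[N]$, where $N$ is at least the number of vertices of the graph to be colored. For a clique $U=\{u_1,\dots,u_r\}$ of $G$ we set
\begin{equation}
f(G;u_1,\dots,u_r)=\sum_{\kappa(u_i)=N-r+i\ \forall i}x^\kappa,
\qquad
F_{G,U}(S)=\sum_{\kappa(U)=S}x^\kappa,
\end{equation}
both sums being over proper colorings. The function $F_{G,U}$ is admissible. Its value $F_{G,U}(L)$ is the sum of $f$ over the $r!$ orderings of $U$. Equivalently, it is the sum of any one of these polynomials over the permutations of the last $r$ variables.

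\begin{prop}\label{prop:steps}
{\rm a)} If $G'$ is obtained from $G$ by adding a vertex $u_{r+1}$ adjacent exactly to $u_1,\dots,u_r$, then $f(G';u_1,\dots,u_{r+1})=\Phi f(G;u_1,\dots,u_r)$.

{\rm b)} The polynomial $f(G;u_2,\dots,u_r)$ is $N-r+1$ times the average of $f(G;u_1,\dots,u_r)$ over the permutations of $x_1,\dots,x_{N-r+1}$.
\end{prop}

\begin{proof}
For a), rename the colors by $1\mapsto N$ and $j\mapsto j-1$ for $j>1$, then give $u_{r+1}$ the color $N$. For b), sum over the color of $u_1$, and use that $f(G;u_1,\dots,u_r)$ is symmetric in its first $N-r$ variables.
\end{proof}

We call these operations \emph{adding} and \emph{forgetting} a vertex. They are linear operators that do not depend on the graph, and they preserve $\CE$ by Propositions \ref{prop:E} and \ref{prop:av}.

Two disjoint vertex sets are \emph{complete} to each other if all edges between them are present, and \emph{anticomplete} if none is. The next reduction is a rooted form of one due to Guay-Paquet \cite{GP}.

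\begin{prop}\label{prop:GP}
Let $A,A'$ be disjoint cliques of $G$ with $|A|\le|A'|$. Suppose that each vertex outside $A\cup A'$ is complete or anticomplete to $A$, and likewise to $A'$. Suppose also that each of $A,A'$ is contained in the clique $U$ or disjoint from it, and that they are not both contained in $U$. Let $G_j$ be obtained from $G$ by making $j$ vertices of $A$ complete to $A'$ and the others anticomplete to $A'$. Then $F_{G,U}$ is a convex combination of the $F_{G_j,U}$.
\end{prop}

\begin{proof}
Fix the coloring outside $A\cup A'$, and fix the sets of colors used on $A$ and on $A'$. Say these sets have $k$ colors in common, and distribute each of them on its clique uniformly at random. The pairs of vertices with equal colors form a uniform matching of size $k$ between $A$ and $A'$. Such a matching is also obtained by restricting a uniform injection $\iota:A\to A'$ to an independent uniform $k$-subset of $A$.

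Let $p_j$ be the probability that exactly $j$ vertices $v\in A$ are adjacent to $\iota(v)$. The probability that the matching contains no edge of $G$ is
$$
\sum_jp_j\binom{|A|-j}{k}\Big/\binom{|A|}{k}.
$$
The coefficient of $p_j$ here is the corresponding probability for $G_j$, and the $p_j$ do not depend on the colors.
\end{proof}

We turn to the structure of the graphs in $\CG$. We write $N(v)$ and $N[v]$ for the open and closed neighborhoods of $v$. Following \cite{CS}, a clique $U$ is \emph{simplicial} if
$$
K_u=N(u)\setminus U
$$
is a clique, possibly empty, for each $u\in U$. We will often use that in a claw-free graph $N(v)\setminus N[u]$ is a clique whenever $u$ and $v$ are adjacent.

By a \emph{necklace} we mean a partition of the vertices of $G$ into nonempty cliques $A_i$ and sets $D_i$, indexed by $i\in\mathbb Z/\ell$ with $\ell\ge3$ odd, that has the three properties below. We say that \emph{link $i$ is full} if $A_i$ is complete to $A_{i+1}$.
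\begin{enumerate}
\item[(i)] $A_i$ is anticomplete to $A_j$ unless $j-i\in\{0,\pm1\}$.
\item[(ii)] If $D_i\ne\emptyset$, then $G[D_i]$ is connected and has a nonempty simplicial clique $Y_i$. The set $Y_i$ is complete to $A_i\cup A_{i+1}$, and no other edges leave $D_i$. If $D_i=\emptyset$ we put $Y_i=\emptyset$.
\item[(iii)] If link $i$ is not full, then $D_i=\emptyset$ and links $i\pm1$ are full.
\end{enumerate}
For $\ell\ge5$ the sets $A_i$ form a special kind of ring in the sense of \cite{BPV}.

Let $Q=q_0q_1\cdots q_{\ell-1}$ be a hole. Suppose a vertex $v\notin Q$ has exactly the neighbors $q_{i-1},q_i,q_{i+1}$ on $Q$. Then replacing $q_i$ by $v$ gives a hole, which we denote by $Q_v$. We call $Q$ \emph{maximal} if no such $v$ has $N[v]\supsetneq N[q_i]$. Any hole can be made maximal by finitely many replacements, each of which enlarges a closed neighborhood.

\begin{prop}\label{prop:hole}
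Let $G\in\CG$ be connected and let $Q$ be a maximal hole. Let $A_i$ consist of $q_i$ and the vertices off $Q$ whose neighbors on $Q$ are $q_{i-1},q_i,q_{i+1}$. Let $Y_i$ consist of the vertices off $Q$ whose neighbors on $Q$ are $q_i,q_{i+1}$. Then these sets are the $A_i$ and $Y_i$ of a necklace.
\end{prop}

\begin{proof}
The length $\ell$ is odd and at least $5$. We begin with a fact valid for every hole of $G$.
\begin{enumerate}
\item[$(*)$] If $v\notin Q$ has a neighbor on $Q$, then its neighbors on $Q$ are two or three consecutive vertices.
\end{enumerate}
Indeed $v$ is not complete to $Q$, for that would give a $5$-wheel or a claw. So its neighbors form runs of consecutive vertices. A run of one vertex is the center of a claw, and $v$ cannot have three pairwise nonadjacent neighbors. Hence there is one run of two to four vertices, or there are two runs of two. A run of four gives a hole of length $\ell-1$. Two runs of two give two holes through $v$ whose lengths add up to $\ell+2$, and one of these is even. This proves $(*)$.

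Each $A_i$ is a clique, since two nonadjacent members would form a $4$-hole with $q_{i-1}$ and $q_{i+1}$. Suppose $v\in A_i$ is adjacent to $v'\in A_j$ with $j-i\notin\{0,\pm1\}$. Then $v'$ has four neighbors on $Q_v$, which contradicts $(*)$. This gives (i). Applying $(*)$ to $Q_v$ also shows that $Y_i$ is complete to $A_i\cup A_{i+1}$. Finally $Y_i\subseteq N(q_i)\setminus N[q_{i-1}]$ is a clique.

Next we claim that
\begin{equation}\label{eq:dom}
N[v]\subseteq N[q_i]\qquad\text{for all }v\in A_i .
\end{equation}
If not, then by maximality there are both an $s\in N[v]\setminus N[q_i]$ and a $t\in N[q_i]\setminus N[v]$. Apply $(*)$ to $Q$ and to $Q_v$. It shows that the neighbors of $s$ on $Q\setminus\{q_i\}$ are exactly $q_{i+1},q_{i+2}$ or exactly $q_{i-1},q_{i-2}$, and that the same holds for $t$. By symmetry let $s$ have the neighbors $q_{i+1},q_{i+2}$.

If $t$ has the same two, then $s$ and $t$ both lie in the clique $N(q_{i+2})\setminus N[q_{i+3}]$, and $v,s,t,q_i$ is a $4$-hole. Otherwise $t\in A_{i-1}$, and $s$ is not adjacent to $t$, by $(*)$ for $Q_t$. Then $t,q_i,v,s,q_{i+2},\dots,q_{i-2}$ is a hole of length $\ell+1$. Both cases are impossible, which proves \eqref{eq:dom}.

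Let $A$ be the union of the $A_i$. By \eqref{eq:dom}, the neighbors of $A_i$ outside $A$ lie in $Y_{i-1}\cup Y_i$. Suppose a path in $G-A$ joins two different sets $Y_i,Y_j$, and take a shortest such path over all $i\ne j$. Say it has $p$ vertices. Its interior has no neighbors on $Q$. So it forms an induced cycle with each of the arcs $q_{i+1}\cdots q_j$ and $q_{j+1}\cdots q_i$. The two lengths add up to $\ell+2p$, so one of these cycles is an even hole, a contradiction.

Since $G$ is connected, the components of $G-A$ therefore correspond bijectively to the nonempty $Y_i$. Call them $D_i$. For $y\in Y_i$, the neighbors of $y$ in $D_i\setminus Y_i$ lie in the clique $N(y)\setminus N[q_i]$. This gives (ii).

Lastly, let $v\in A_i$ and $v'\in A_{i+1}$ be nonadjacent. If there were a $y\in Y_i$, replacing $q_i,q_{i+1}$ by $v,y,v'$ would give a hole of length $\ell+1$. So $D_i=\emptyset$. Suppose that $t\in A_{i-1}$ and $t'\in A_i$ were also nonadjacent. By (i), $t$ is not adjacent to $v'$. As $q_i$ is not the center of a claw, $t$ is adjacent to $v$ and $t'$ is adjacent to $v'$. Replacing $q_{i-1},q_i,q_{i+1}$ by $t,v,t',v'$ then gives a hole of length $\ell+1$. Thus link $i-1$ is full, and by symmetry so is link $i+1$. This is (iii).
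\end{proof}

In the recursion we will need a necklace that is positioned at the marked clique.

\begin{prop}\label{prop:root}
Let $U$ be a simplicial clique of $G\in\CG$. Suppose that $H=G-U$ is connected, that every $K_u$ is nonempty, and that the $K_u$ are not totally ordered by inclusion. Then $G$ has a necklace with $U=A_0\cup A_1$ and $D_0=\emptyset$.
\end{prop}

\begin{proof}
Suppose first that some hole has two vertices $q_0,q_1$ in $U$. Add to $G$ a vertex $o$ with $N(o)=U$. Since $U$ is simplicial this creates no claw. Since $N(o)$ is a clique it creates no hole and no $5$-wheel. So the new graph lies in $\CG$.

Make the hole maximal in the new graph. The vertex $o$ remains adjacent to $q_0$ and $q_1$, and so $o\in Y_0$ in the necklace of Proposition \ref{prop:hole}. Consequently
$$
A_0\cup A_1\subseteq U\subseteq A_0\cup A_1\cup D_0 .
$$
The connected graph $H$ contains $q_2$ and avoids $A_0\cup A_1$, so it avoids $D_0$. A vertex $u\in U\cap D_0$ would then have $K_u=\emptyset$. Hence $D_0=\{o\}$ and $U=A_0\cup A_1$, and we only have to delete $o$.

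Suppose now that no hole has two vertices in $U$. Let $a,b\in U$ be any pair with $K_a$ and $K_b$ incomparable, and put
$$
C=K_a\cap K_b,\qquad Z=K_a\setminus C,\qquad Y=K_b\setminus C .
$$
There is no path from $Z$ to $Y$ in $H-C$, since a shortest one would form a hole with $a$ and $b$. In particular $Z$ is anticomplete to $Y$, and $C\ne\emptyset$ because $H$ is connected. We stress that these two conclusions hold for every incomparable pair.

Let $c\in C$, and suppose $w\in H$ is a neighbor of $c$ outside $C\cup Y\cup Z$. Then $w$ and $Y$ lie in the clique $N(c)\setminus N[a]$, while $w$ and $Z$ lie in the clique $N(c)\setminus N[b]$. This gives a forbidden path. So all neighbors of $C$ in $H$ lie in $C\cup Y\cup Z$. It follows that $H-C$ has exactly two components, $D_1\supseteq Y$ and $D_2\supseteq Z$.

We claim that $K_u\in\{K_a,K_b\}$ for every $u\in U$. If $K_u$ missed $C$, it would lie in one of the two components. It would then be disjoint from one of $K_a,K_b$, which is impossible for an incomparable pair. So $K_u$ contains some $c\in C$, and hence $K_u\subseteq C\cup Y\cup Z$. Being a clique, $K_u$ misses one of $Y,Z$, say $Y$. For $y\in Y$ and $z\in Z$, the vertices $u,y,z$ do not form a claw with $c$. So $Z\subseteq K_u$, and $K_u$ is incomparable with $K_b$. A vertex of $C\setminus K_u$ would be adjacent to $Z\subseteq K_u\setminus K_b$, which is again impossible. Thus $K_u=K_a$, proving the claim.

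Now take $\ell=3$, and let $A_0=\{u:K_u=K_a\}$, $A_1=\{u:K_u=K_b\}$, $A_2=C$, $Y_1=Y$ and $Y_2=Z$. All links are full. The cliques $Y$ and $Z$ are simplicial in $G[D_1]$ and $G[D_2]$, because $N(y)\setminus N[b]$ and $N(z)\setminus N[a]$ are cliques.
\end{proof}

We can now run the recursion. Call an ordering $u_1,\dots,u_r$ of a simplicial clique \emph{nested} if $K_{u_1}\supseteq\dots\supseteq K_{u_r}$.

\begin{theorem}\label{th:rec}
Let $G\in\CG$ be connected and let $U$ be a simplicial clique with $r\ge1$ vertices. Then
\begin{enumerate}
\item[a)] $f(G;u_1,\dots,u_r)\in\CE$ for every nested ordering of $U$;
\item[b)] $F_{G,U}\in\CZ_r$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use induction on the number of vertices, proving a) before b). For a single vertex we have $f=x_N=\Phi1$, and $F_{G,U}$ comes from \eqref{eq:omega}.

\emph{Proof of a).} Put $M=K_{u_r}$. If $M=\emptyset$, we apply a) to $G-u_r$ and then add $u_r$. So let $M\ne\emptyset$, and let $u_{s+1},\dots,u_r$ be the vertices of $U$ with $K_u=M$. Deleting them leaves a connected graph $G'$ containing the clique $U'=M\cup\{u_1,\dots,u_s\}$. In $G'$, the neighbors outside $U'$ of $u_i$ and of $z\in M$ are respectively
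$$
K_{u_i}\setminus M\qquad\text{and}\qquad K'_z=N(z)\setminus N[u_r].
$$
These are cliques, so $U'$ is simplicial in $G'$. Take any ordering $z_1,\dots,z_m$ of $M$. We obtain $f(G;u_1,\dots,u_r)$ from
\begin{equation}\label{eq:prev}
f(G';z_1,\dots,z_m,u_1,\dots,u_s)
\end{equation}
by adding $u_{s+1},\dots,u_r$ and then forgetting $z_1,\dots,z_m$.

If $s=0$, sum \eqref{eq:prev} over all orderings of $M$. The sum lies in $\CE$, by b) for $(G',M)$ and Theorem \ref{th:cones}. Hence $m!\,f(G;u_1,\dots,u_r)\in\CE$.

If $s\ge1$, it suffices to show that $M$ can be ordered so that the ordering in \eqref{eq:prev} is nested. Since $K_{u_1}$ is a clique containing $M$, every $K'_z$ contains the nonempty set $K_{u_1}\setminus M$. Pick $c$ in this set. Suppose there were $z,z'\in M$ with $y\in K'_z\setminus K'_{z'}$ and $y'\in K'_{z'}\setminus K'_z$. Then $y$ and $y'$ are nonadjacent, as there is no $4$-hole. Neither is adjacent to $u_1$, as neither lies in $K_{u_1}\setminus M$. Both are adjacent to $c$, as $K'_z$ and $K'_{z'}$ are cliques. So $c$ is the center of a claw with leaves $u_1,y,y'$, a contradiction. Thus the $K'_z$ are totally ordered by inclusion, and a) follows by induction.

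\emph{Proof of b).} If $U$ has a nested ordering, then a) and Proposition \ref{prop:av} give $F_{G,U}(L)\in\CE$, and Theorem \ref{th:cones} applies. So we assume that it has none. In particular $r\ge2$.

Suppose that some $K_u$ is empty, or that $G-U$ is disconnected. In the first case let $V_1=\{u\}$. Otherwise let $V_1$ be a component of $G-U$ together with its neighbors in $U$. Let $V_2$ be the complement of $V_1$, and put $U_i=U\cap V_i$. Each $K_u$ lies in a single component of $G-U$. So both $G[V_i]$ are connected, $U_i$ is a nonempty simplicial clique of $G[V_i]$, and the only edges between $V_1$ and $V_2$ are those between $U_1$ and $U_2$. Then $F_{G,U}$ is the function \eqref{eq:hub} built from the two $F_{G[V_i],U_i}$, and we are done by induction.

In the remaining case Proposition \ref{prop:root} gives a necklace with $U=A_0\cup A_1$ and $D_0=\emptyset$. By induction, $F_{G[D_i],Y_i}\in\CZ_{|Y_i|}$ for $1\le i<\ell$, where this function is $1$ if $D_i=\emptyset$. If all links are full, then $F_{G,U}$ is $\prod_i|A_i|!$ times the function \eqref{eq:ring} with $m_i=|A_i|$ and $F_i=F_{G[D_i],Y_i}$. So Theorem \ref{th:glue} b) applies.

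If some links are not full, then by (iii) no two of them share a clique $A_i$, and Proposition \ref{prop:GP} applies to each of them in turn. We may thus assume that, at each such link, every vertex of one of the two cliques is either complete or anticomplete to the other clique. Call the anticomplete vertices \emph{free}. A free vertex belongs to the clique $A_k\cup A_{k+1}\cup Y_k$ of the adjacent full link $k$, and has no neighbors outside it.

Remove all free vertices from the sets $A_i$. For $k\ne0$, put the free vertices at link $k$ into $Y_k$ and $D_k$. The new function $F_{G[D_k],Y_k}$ is still in $\CZ_{|Y_k|}$, by \eqref{eq:omega} and Theorem \ref{th:glue} a). For $k=0$, split the free vertices off from $U$ by the same two rules. What remains has only full links, with some $A_i$ possibly empty. Theorem \ref{th:glue} b) now finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
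Let $G\in\CG$ be connected. It has a nonempty simplicial clique $U$. This is a special case of a theorem in \cite{CSSS}, and it can also be seen directly. If $G$ is chordal, take a single vertex whose neighborhood is a clique. Otherwise take $U=A_i\cup A_{i+1}\cup Y_i$ for a full link $i$ of the necklace in Proposition \ref{prop:hole}.

By Theorems \ref{th:rec} and \ref{th:cones} we have $F_{G,U}(L)\in\CE$. Now $X_G=\sum_SF_{G,U}(S)$ is a positive multiple of the average of $F_{G,U}(L)$ over the whole symmetric group. So $X_G\in\CE$, and Theorem \ref{th:cones} with $r=0$ shows that it is a nonnegative combination of the $P_\lambda$. For disconnected $G$ we multiply the functions of the components, using Theorem \ref{th:glue} a) with $r_1=r_2=0$. Since $N$ is at least the degree of $X_G$, the expansion is the same in infinitely many variables.

Claw-free chordal graphs clearly lie in $\CG$. A line graph contains no claw and no $5$-wheel, and each of its holes comes from a cycle of the same length in the original multigraph. This gives the second assertion.
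\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Let $G^{\mathbf m}$ be obtained from $G$ by replacing each vertex $v$ with a clique of size $m_v\ge0$. None of the excluded graphs has two vertices with the same closed neighborhood, so $G^{\mathbf m}\in\CG$. Choosing one independent set for each color, and then using the dual Cauchy identity \cite[VI.5, VI.10]{Mac}, we get
$$
\sum_{\mathbf m}X_{G^{\mathbf m}}\prod_v\frac{w_v^{m_v}}{m_v!}=\prod_{i,j}(1+\rho_ix_j)=\sum_\lambda P_{\lambda'}(x)\,P^{(1/2)}_\lambda(\rho).
$$
It remains to compare the coefficients of $P_{\lambda'}(x)$ and apply Theorem \ref{th:main}.
\end{proof}

\begin{remark}\label{rem:MM}
Let us verify that Schur positivity fails in $\CG$, on an example from \cite{MM}. Take a $5$-cycle with consecutive edges $a,c,d,g,b$. Attach a triangle at the common vertex of $a,b$, a triangle at the common vertex of $c,d$, and a pendant edge at the common vertex of $a,c$. The result has no even cycle, so its line graph $G$ is in $\CG$.

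In this remark $e_k$ and $p_k$ are the elementary and power sum symmetric polynomials in four variables, and each edge letter stands for the color of that edge. We have $X_G=4e_4^2\,\Psi$, where
$$
\Psi=\sum(x_a+x_b)(x_c+x_d)(e_1-x_a-x_c)\,x_g
$$
and the sum is over the proper edge colorings of the $5$-cycle. For fixed $a\ne c$, the sum of $(x_a+x_b)(x_c+x_d)x_g$ over $b,d,g$ is
$$
\sum_{g=1}^4x_g(e_1+x_a-x_g)(e_1+x_c-x_g)+2x_a^2(e_1+x_c-x_a)+2x_c^2(e_1+x_a-x_c).
$$
Summing over $a\ne c$ then gives
\begin{align*}
\Psi&=11p_1^4-11p_1^2p_2-16p_1p_3+16p_4\\
&=6s_{31}+38s_{22}+60s_{211}-10s_{1111}
=6P_{31}+40P_{22}+76P_{211}+\tfrac{168}{5}P_{1111}.
\end{align*}
So the coefficient of $s_{3333}$ in $X_G$ is $-40$, while that of $P_{3333}$ is $672/5$.
\end{remark}

Let us close with the questions that our argument leaves open. We do not know whether the $5$-wheel has to be excluded. It enters only through $(*)$, and admitting it would require a third gluing rule besides the two in Theorem \ref{th:glue}. Nor do we know the least $\alpha$ for which all graphs in $\CG$ are positive in the basis $P_\lambda^{(\alpha)}$. We have shown only that $\alpha=2$ works and $\alpha=1$ does not. Finally, the graph of Remark \ref{rem:MM} has a hole, so the Schur positivity of claw-free chordal graphs remains possible. For these graphs Theorem \ref{th:glue} b) is needed only with $\ell=3$, and this is the step that a proof would have to replace.

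\end{document}
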